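\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\ci{\perp\!\!\!\perp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Nonparametric Sensitivity Analysis for Unobserved Confounding and Dependent Censoring: Sharp Rates and Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unobserved prognostic factor can influence who is treated, who has the event, and who leaves a study. Omitted variable bias analysis measures such a factor by nonparametric $R^2$ values and bounds the bias by a product of their square roots. For time-to-event outcomes, this approach has required that the factor not induce dependent censoring. We remove this requirement and show that the product bound then fails. If the $R^2$ values for the event, censoring and treatment are at most $s_T$, $s_C$ and $s_A$, the identified set for the counterfactual survival difference has width of exact order $(s_Ts_A)^{1/2}+\min(s_T,s_C)^{1/3}\max(s_T,s_C)^{1/6}$. When all three equal $s$, the worst-case bias is therefore of order $s^{1/2}$ rather than $s$. We determine both endpoints of the identified set to first order, with explicit constants, by solving an isoperimetric problem. Even when the $R^2$ restrictions are imposed on every function of the event time and of the censoring time, the worst-case bias is asymptotic to an explicit multiple of $s\log(1/s)$. We also provide bounds valid at all parameter values, confidence intervals, and robustness values.
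\end{abstract}

\section{Introduction}

Cohort studies often summarize the effect of a baseline treatment by a difference of covariate-adjusted survival curves. This difference is a causal effect if the recorded covariates account for the dependence of the event time on both treatment and censoring \citep{westling2024}. Neither requirement can be checked from the data; for censoring this was shown by \citet{tsiatis1975}. The two can also fail for the same reason. Unrecorded frailty, for example, may affect the choice of treatment, the time of death, and the time of withdrawal.

Omitted variable bias analysis describes an unobserved factor by the fractions of residual variation that it explains \citep{cinelli2020,chernozhukov2022}. These fractions need no model and can be compared with those of observed covariates. The bias is at most an estimable constant times the geometric mean of two of them, which we call the \emph{product bound}. \citet{hu2025} brought this approach to survival curves. They assume that no unobserved variable confounds the event and censoring times, and they name the removal of this assumption as a problem for future research. The sharp bounds of \citet{baitairian2026} under the marginal sensitivity model similarly assume that the unobserved confounder does not affect censoring.

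Dependent censoring has a long literature of its own. \citet{peterson1976} gave bounds under arbitrary dependence. Narrower conclusions follow from restrictions on hazard ratios \citep{slud1983}, an assumed copula \citep{zheng1995}, a selection model \citep{scharfstein2002}, or a local parametric perturbation \citep{siannis2005}. \citet{wang2025} bound treatment effects by restricting mean survival after dropout, with an extension to hidden confounding. To our knowledge, it has not been determined how much bias a factor of given explanatory power can cause through censoring.

In this article, we answer this question. Our contributions are: (1) the exact order of the identified set, uniformly in the three sensitivity parameters; (2) its endpoints to first order, in which the bound of \citet{hu2025} is joined by a new term that dominates when the parameters are small and comparable; (3) the endpoints to first order under the strongest $R^2$ restriction, which show that this restriction does not restore the product bound; and (4) inference and robustness values based on these results. Our lower bounds come from causal models that reproduce the given observed-data distribution exactly.

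The proofs use several existing ideas. We bound the confounding term as in \citet{chernozhukov2022} and \citet{hu2025}, and our preliminary estimates apply the inequalities of \citet{peterson1976} on short intervals. The censoring term is a Stieltjes integral of one error against another. Such integrals also occur as remainders of doubly robust estimators, where \citet{ying2023} discusses the difficulty of bounding them by products. The logarithm in (3) has the same origin as that in the norm of triangular truncation \citep{kwapien1970}. The main new tool is a sharp inequality for the signed area swept by a path whose coordinates can rise freely but fall at bounded speed (Lemma~\ref{lem:area}).

Section~\ref{sec:setup} defines the model and states the main theorems. Section~\ref{sec:est} treats estimation and inference, and Section~\ref{sec:sens} treats robustness values. All proofs are in the Supplementary Material.

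\section{Sensitivity analysis framework}\label{sec:setup}

\subsection{Notation and statistical setting}

Let $W$ be baseline covariates, $A\in\{0,1\}$ the treatment, and $X:=(A,W)$. The potential event and censoring times are $T(a)$ and $C(a)$, and $T:=T(A)$, $C:=C(A)$. We observe $X$, $Y:=\min(T,C)$ and $\Delta:=I(T\le C)$, with distribution $P$. We fix a horizon $t>0$ and identify all later times with $\infty$. This loses nothing, because any model on $[0,t]$ can be extended to match the law of $(Y,\Delta)$ given $X$ and $Y>t$.

Let $\pi_P(W):=P(A=1\mid W)$, $\alpha_P:=A/\pi_P-(1-A)/(1-\pi_P)$ and $\tau_P:=E\alpha_P^2$. Throughout, we assume the following condition, which concerns only $P$.
\begin{description}
\item[(B1)] There is $L<\infty$ such that $1/L\le\pi_P\le1-1/L$. Given $X$, the law of $(Y,\Delta)$ on $[0,t]$ is absolutely continuous, with cause-specific hazards $\lambda(u\mid X)$ for the event and $\mu(u\mid X)$ for censoring. Both take values in $[1/L,L]$ and are $L$-Lipschitz in $u$.
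\end{description}
Suppressing the argument $X$, we set
\[
S(u):=e^{-\int_0^u\lambda},\quad G(u):=e^{-\int_0^u\mu},\quad R(u):=S(u)G(u)=P(Y>u\mid X),\quad f:=\lambda S,\quad g:=\mu G .
\]

\subsection{Causal effect of interest and sensitivity parameters}

The target is $\theta_c:=P_c(T(1)>t)-P_c(T(0)>t)$, where $P_c$ is the law of the full data. The usual adjusted analysis estimates $\theta_P:=E[\alpha_PS(t)]$. We assume only that there is an unobserved $U$ such that, for $a=0,1$:
\begin{description}
\item[(A1)] $T(a)\ci A\mid W,U$ and $C(a)\ci A\mid W,U$;
\item[(A2)] $T(a)\ci C(a)\mid A=a,W,U$;
\item[(A3)] $\pi_c:=P_c(A=1\mid W,U)\in(0,1)$ and $P_c(C\ge t\mid X,U)>0$ almost surely.
\end{description}
Define $\alpha_c$ from $\pi_c$ as $\alpha_P$ is defined from $\pi_P$. Let $S_c(u):=P_c(T>u\mid X,U)$ and $G_c(u):=P_c(C>u\mid X,U)$. Denote their conditional means given $X$ by $\bar S(u)$ and $\bar G(u)$, and their conditional variances by $\sigma_T^2(u)$ and $\sigma_C^2(u)$. The sensitivity parameters are
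\[
s_{c,T}(u):=\frac{E\sigma_T^2(u)}{E[\bar S(u)\{1-\bar S(u)\}]},\qquad
s_{c,C}(u):=\frac{E\sigma_C^2(u)}{E[\bar G(u)\{1-\bar G(u)\}]},\qquad
s_{c,A}:=1-\frac{E\alpha_P^2}{E\alpha_c^2}.
\]
The first and third are those of \citet{hu2025}. The first is the nonparametric partial $R^2$ of $I(T>u)$ on $U$ given $X$, and the second is the same quantity for $I(C>u)$.

We call a full-data law \emph{admissible} if it satisfies (A1)--(A3), induces $P$, and has $s_{c,A}\le s_A$, $s_{c,T}(u)\le s_T$ and $s_{c,C}(u)\le s_C$ for all $u\in(0,t]$. The \emph{identified set} $\Theta(s_T,s_C,s_A)$ is the set of values of $\theta_c$ over admissible laws.

Since $\theta_c=E[\alpha_cS_c(t)]$ and $E[\alpha_c\mid X]=\alpha_P$, we have
\begin{equation}\label{eq:decomp}
\theta_c-\theta_P=E[(\alpha_c-\alpha_P)\{S_c(t)-\bar S(t)\}]+E[\alpha_P\{\bar S(t)-S(t)\}].
\end{equation}
By the Cauchy--Schwarz inequality, the first term is at most
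\begin{equation}\label{eq:cs}
\{E\sigma_T^2(t)\cdot\tau_P\,s_A/(1-s_A)\}^{1/2}
\end{equation}
in absolute value. This is the product bound. The second term vanishes if $T\ci C\mid X$, since then $\bar S=S$. In general $\bar S$ is not identified.

\subsection{Bounds under unobserved confounding and dependent censoring}

We write $[\theta_P\pm r]$ for $[\theta_P-r,\theta_P+r]$. Our first result gives the order of the identified set.

\begin{thm}[Exact order]\label{thm:order}
There are $0<K_1<K_2<\infty$, depending only on $L$ and $t$, such that for all $s_T,s_C\in(0,1]$ and $s_A\in[0,1/2]$,
\[
[\theta_P\pm K_1\rho]\subseteq\Theta(s_T,s_C,s_A)\subseteq[\theta_P\pm K_2\rho],\qquad
\rho:=\sqrt{s_Ts_A}+\min(s_T,s_C)^{1/3}\max(s_T,s_C)^{1/6}.
\]
\end{thm}

A sensitivity analysis also needs the constant. Let $\kappa$ be the symmetric function on $(0,\infty)^2$ given for $p\le q$ by
\begin{equation}\label{eq:kappa}
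\kappa(p,q):=\begin{cases}\frac89\sqrt{pq}-\frac1{18}(p+q),&q\le4p,\\[3pt](2p^2q)^{1/3}-\frac12p,&q\ge4p.\end{cases}
\end{equation}
It is positive, continuously differentiable, and homogeneous of degree one. Let $\psi_T(u):=E[S(u)\{1-S(u)\}]$, $\psi_C(u):=E[G(u)\{1-G(u)\}]$ and $\omega(u):=|\alpha_P|S(t)/R(u)$. Define
\begin{gather}
b(u):=\min_{p,q>0}\left\{\frac{s_T\psi_T(u)}{2p}+\frac{s_C\psi_C(u)}{2q}+E\Big[\omega(u)^2\,\kappa\big(p\,g(u)^2,\;q\,f(u)^2\big)\Big]\right\},\label{eq:b}\\
B_A:=\Big\{\psi_T(t)\,\tau_P\,\frac{s_Ts_A}{1-s_A}\Big\}^{1/2},\qquad B_C:=\int_0^tb(u)\,du,\qquad B:=B_A+B_C.\nonumber
\end{gather}
These quantities depend only on $P$ and $(s_T,s_C,s_A)$. The objective in \eqref{eq:b} tends to infinity as $(p,q)$ leaves compact subsets of $(0,\infty)^2$, uniformly for $u$ bounded away from zero. Hence the minimum is attained, and $b$ is positive and continuous on $(0,t]$. Taking $p=q=1$ shows that $b$ is bounded. Multiplying $(s_T,s_C)$ by $\eps^2$ multiplies $B_A$ and $B_C$ by $\eps$. The following is our main result.

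\begin{thm}[Identified set to first order]\label{thm:main}
Fix $r_T,r_C>0$ and $s_A\in[0,1)$, and let $(s_T,s_C)=\eps^2(r_T,r_C)$. For every $\delta\in(0,1)$ and all sufficiently small $\eps>0$,
\[
[\theta_P\pm(1-\delta)B]\subseteq\Theta(s_T,s_C,s_A)\subseteq[\theta_P\pm(1+\delta)B].
\]
\end{thm}

The term $B_A$ is the bound of \citet{hu2025}. Theorem~\ref{thm:main} shows that dependent censoring adds $B_C$ to it, and that a single $U$ can produce both biases at once. The term $B_C$ does not involve $s_A$, so it is present in a randomized trial as well.

One might hope to recover the product bound by restricting more than the indicators $I(T>u)$ and $I(C>u)$. The strongest restriction of this kind bounds
\[
s^*_{c,T}:=\sup_h\frac{E\big[\Var\{E[h(T,X)\mid X,U]\mid X\}\big]}{E\big[\Var\{h(T,X)\mid X\}\big]},
\]
where $h$ ranges over bounded measurable functions, together with the analogous $s^*_{c,C}$. Let $\Theta^*(s)$ be the identified set when $s^*_{c,T}$, $s^*_{c,C}$ and $s_{c,A}$ are all at most $s$.

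\begin{thm}[Maximal $R^2$]\label{thm:max}
Let $B^*:=\pi^{-1}E\int_0^t\omega\sqrt{fg}\,du$. For every $\delta\in(0,1)$ and all sufficiently small $s>0$,
\[
[\theta_P\pm(1-\delta)B^*s\log(1/s)]\subseteq\Theta^*(s)\subseteq[\theta_P\pm(1+\delta)B^*s\log(1/s)].
\]
\end{thm}

A product bound would be $O(s)$. Thus no choice of transformations of $T$ and $C$ yields partial $R^2$ values for which a product bound holds.

\subsection{Interpretation of the bounds}

To leading order, $\bar S(t)-S(t)$ is a weighted mean of the signed area swept by the path $u\mapsto(S(u)-S_c(u),\,G(u)-G_c(u))$. If $s_T=s_C=s$, this path typically stays within distance of order $\sqrt s$ of the origin, so one loop encloses area of order $s$. The product bound would account for a bounded number of loops. However, the only restriction on speed is that $S_c$ and $G_c$ be monotone, and this permits about $s^{-1/2}$ loops.

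In the extremal model for Theorem~\ref{thm:main}, each patient has a periodic schedule with an unrecorded phase. Events are concentrated just before the scheduled times and censoring just after them, or the reverse. The phase says little about survival to any fixed time, so its $R^2$ values are small. It nevertheless determines which of two nearby times is observed.

\section{Estimation and inference}\label{sec:est}

\subsection{Estimation}

Let $\theta_n$ be an estimator of $\theta_P$ from $n$ independent observations, with empirical distribution $\mathbb P_n$. Let $B_n$ be obtained from $B$ by substituting estimators $(\pi_n,\lambda_n,\mu_n)$ and replacing $E$ by $\mathbb P_n$. This requires a two-dimensional minimization at each time. We use the following conditions.
\begin{description}
\item[(B2)] $n^{1/2}(\theta_n-\theta_P)$ converges in law to $N(0,\varsigma^2)$ with $\varsigma>0$, and $\varsigma_n\to\varsigma$ in probability.
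\item[(B3)] $(\pi_n,\lambda_n,\mu_n)$ take values in the ranges in (B1), and $\mathbb P_n[|\pi_n-\pi_P|+\int_0^t(|\lambda_n-\lambda|+|\mu_n-\mu|)\,du]\to0$ in probability.
\end{description}
\citet{westling2024} give conditions under which their cross-fitted estimator is asymptotically normal. Since $\theta_P$ is a functional of $P$, dependent censoring does not affect (B2). Condition (B3) requires no rate of convergence.

\subsection{Pointwise inference}

We seek coverage of the parameter, in the sense of \citet{imbens2004}, when bias and sampling error are comparable. As in \citet{armstrong2021}, let $\mathrm{cv}_\alpha(z)$ be the $1-\alpha$ quantile of $|N(z,1)|$, and define
\[
\mathrm{CI}_n:=\big[\theta_n\pm n^{-1/2}\varsigma_n\,\mathrm{cv}_\alpha(n^{1/2}B_n/\varsigma_n)\big].
\]

\begin{prop}\label{prop:ci}
Assume (B2) and (B3). In the setting of Theorem~\ref{thm:main}, let $\eps=\eps_n=O(n^{-1/2})$. Then $B_n/B\to1$ in probability and $\inf_{\theta\in\Theta(s_T,s_C,s_A)}P(\theta\in\mathrm{CI}_n)\to1-\alpha$.
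\end{prop}

\subsection{Bounds at fixed parameter values}

The next bound involves no approximation. For a grid $0=t_0<\dots<t_m=t$, let $d_j:=P(t_{j-1}<Y\le t_j,\Delta=1\mid X)$ and
\[
S^+(X):=\prod_{j=1}^m\Big\{1-\frac{d_j}{R(t_{j-1})}\Big\},\qquad S^-(X):=\prod_{j=1}^m\frac{R(t_j)}{R(t_j)+d_j}.
\]
These are the life-table survival probabilities that place withdrawals at the end and at the start of each interval.

\begin{prop}\label{prop:finite}
For any $s_T,s_C\in[0,1]$ and $s_A\in[0,1)$, every $\theta\in\Theta(s_T,s_C,s_A)$ satisfies
\[
E[S^-(1,W)-S^+(0,W)]-\Pi\le\theta\le E[S^+(1,W)-S^-(0,W)]+\Pi,
\]
where $\Pi:=\frac m2\|\alpha_P/R(t)\|_\infty\sqrt{s_Ts_C}+\frac12\{\tau_Ps_Ts_A/(1-s_A)\}^{1/2}$.
\end{prop}

For an equally spaced grid, $S^\pm=S(t)+O(1/m)$. Taking $m\asymp(s_Ts_C)^{-1/4}$ therefore gives the order in Theorem~\ref{thm:order} whenever $s_T\asymp s_C$.

\section{Sensitivity analysis}\label{sec:sens}

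\subsection{Robustness values}

Following \citet{cinelli2020} and \citet{hu2025}, define the robustness value of an effect $\theta_0$ as $\mathrm{RV}:=\inf\{s:\theta_0\in\Theta(s,s,s)\}$. Define $\mathrm{RV}^*$ in the same way from $\Theta^*$. Let $B_1$ be the value of $B_C$ at $s_T=s_C=1$. For $s\le s_A$ we have $\Theta(s,s,0)\subseteq\Theta(s,s,s)\subseteq\Theta(s,s,s_A)$, and $s_A$ can be taken arbitrarily small. Theorems~\ref{thm:main} and~\ref{thm:max} therefore give, as $d:=|\theta_P-\theta_0|\to0$,
\[
\mathrm{RV}\sim(d/B_1)^2,\qquad \mathrm{RV}^*\sim\frac{d}{B^*\log(1/d)}.
\]
The robustness value computed from $B_A$ alone is asymptotic to $d/\{\psi_T(t)\tau_P\}^{1/2}$. Allowing the same factor to affect censoring changes the dependence on the effect size from linear to quadratic.

\subsection{An example}

Suppose that there are no covariates, $\pi_P=1/2$, and $\lambda=\mu=t^{-1}\log2$ in both arms. Let $s_T=s_C=s_A=s$. The minimum in \eqref{eq:b} is at $p=q$, and $b=\frac{2\sqrt7}3\,\omega f\sqrt{s\psi_T}$. Hence
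\[
B_A=\frac{s}{\sqrt{1-s}},\qquad B_C=\frac{\sqrt7\,(4-\pi)}3\sqrt s\approx0.757\sqrt s,\qquad B^*=\frac1\pi .
\]
At $s=0.01$, the confounding bound is about one percentage point, while the leading term due to censoring is $7.6$ percentage points.

\section{Conclusion}

We have determined the order and the leading constants of the bias that an unobserved common cause of treatment, event and censoring can produce in a survival difference. Under $R^2$ restrictions of comparable size, dependent censoring is the larger threat, and an analysis that omits it can substantially overstate robustness.

The constants in Theorems~\ref{thm:main} and~\ref{thm:max} are asymptotic. At fixed parameter values we have obtained the order of the identified set and an explicit outer bound, but not its exact endpoints. The extremal models also have latent hazards that vary rapidly in time. An investigator who can exclude such variation may obtain narrower bounds, but Theorem~\ref{thm:max} shows that recovering the product bound requires an assumption beyond small $R^2$ values.

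\clearpage
\appendix
\begin{center}\LARGE Supplementary Material\end{center}

\noindent Unless stated otherwise, constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $L$ and $t$. In the proof of Theorem~\ref{thm:main} they may also depend on $(r_T,r_C,s_A)$. The mean of a periodic function over a period is written $\av{\cdot}$.

\section{A sharp area inequality}

\begin{lemma}\label{lem:kappa}
Let $F_p(\ell,\bar x):=\bar x-\frac p2-\frac1{2p\ell}\int_0^\ell(\bar x-r)_+^2\,dr$. Then
\[
\kappa(p,q)=\max_{\ell>0,\ \bar x,\bar y\in\mathbb R}\{F_p(\ell,\bar x)+F_q(\ell,\bar y)-\ell/2\}.
\]
\end{lemma}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:kappa}]
The function $F_p$ is concave in $\bar x$ and is maximized where
\begin{equation}\label{eq:foc1}
\int_0^\ell(\bar x-r)_+\,dr=p\ell .
\end{equation}
Its maximum is $\ell/2-\ell^2/(24p)$ for $\ell\le2p$ and $\frac23\sqrt{2p\ell}-p/2$ for $\ell\ge2p$. This is a concave and continuously differentiable function of $\ell$, so it suffices to find a stationary point in $\ell$. For $p\le q\le4p$, it is $\ell=\frac89(\sqrt p+\sqrt q)^2\ge2q$. For $q\ge4p$, it is $\ell=(32pq^2)^{1/3}\in[2p,2q]$. Substitution gives \eqref{eq:kappa}.
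\end{proof}

\begin{lemma}\label{lem:area}
Let $(p,q)$ range over a compact subset of $(0,\infty)^2$. There is $K<\infty$ with the following property. If $\eps>0$, and $x,y$ are right-continuous on $[u_0,u_1]$ with $x(u)+u$ and $y(u)+u$ nondecreasing, then
\[
\Big|\int_{(u_0,u_1]}x\,dy\Big|\le\int_{u_0}^{u_1}\Big\{\frac{x^2}{2\eps p}+\frac{y^2}{2\eps q}+\eps\kappa(p,q)\Big\}du+K\Big[\eps^2+\sum_{i=0,1}\{x(u_i)^2+y(u_i)^2\}\Big].
\]
\end{lemma}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:area}]
Dividing $x$, $y$ and $u$ by $\eps$, we may take $\eps=1$. Write $\kappa=\kappa(p,q)$ and $c(x,y):=x^2/(2p)+y^2/(2q)+\kappa>0$.

\emph{Step 1: reduction to lattice walks.} For $0<h\le1$, consider walks on $h\mathbb Z^2$ with steps $\mathsf E=(h,0)$, $\mathsf N=(0,h)$ and $\mathsf D=(-h,-h)$. Time passes only along $\mathsf D$ edges, where $du=-dx=-dy$. It suffices to prove the inequality for the line integrals along such walks, with $K$ independent of $h$.

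To see this, let $\lfloor\cdot\rfloor$ round down to $h\mathbb Z$. Set $x_h:=\lfloor x+u\rfloor-\lfloor u\rfloor$, and define $y_h$ likewise. The pair $(x_h,y_h)$ traces a walk, in which we order simultaneous steps as $\mathsf E,\mathsf D,\mathsf N$. The integral of $x\,dy$ along this walk is $\int x_h\,dy_h+o(1)$ as $h\to0$. This tends to $\int x\,dy$, because $(x_h,y_h)\to(x,y)$ uniformly and with bounded total variation. The integral of $c\,du$ along the walk differs by $o(1)$ from a Riemann sum for $\int c(x(u),y(u-))\,du$.

The class of walks is symmetric in $x$ and $y$, and $\int x\,dy+\int y\,dx$ is the increment of $xy$. So we need only bound $\int x\,dy$ from above.

\emph{Step 2: closed walks.} We claim that $\mathcal G:=\oint x\,dy-\oint c\,du\le0$. A closed walk decomposes into directed cycles. The edges form a planar triangulation, so each cycle is a simple polygon. A clockwise polygon has $\mathcal G<0$, so consider a counterclockwise one.

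We may assume that it contains the lower right corner of its bounding box. If it does not, let $z_0$ be the rightmost of its lowest vertices and $z_1$ the lowest of its rightmost vertices. Replace the arc from $z_0$ to $z_1$ by $\mathsf E$ steps to the corner followed by $\mathsf N$ steps. The new arc meets the old polygon only at $z_0$ and $z_1$. Both the new polygon and the curve formed by the new arc and the reversed old arc are simple and turn left at the corner. Both are therefore counterclockwise. Hence the replacement increases $\oint x\,dy$, and it does not increase $\oint c\,du$.

Put $\tilde x:=x+p$, $\tilde y:=q-y$, $z:=\tilde x+\tilde y$ and $k:=\kappa+(p+q)/2$. Then $c=\tilde x^2/(2p)+\tilde y^2/(2q)-(z-k)$. The coordinate $z$ increases along $\mathsf E$, decreases along $\mathsf N$, and is constant along $\mathsf D$. Since the polygon is closed,
\begin{gather*}
\oint x\,dy=-\oint(z-k)\,d\tilde y=\int_{\mathsf N}(z-k)\,|dz|-\int_{\mathsf D}(z-k)\,du,\\
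\int_{\mathsf D}\tilde x^2\,du=\int_{\mathsf E}\tilde x^2\,|dz|,\qquad\int_{\mathsf D}\tilde y^2\,du=\int_{\mathsf N}\tilde y^2\,|dz| .
\end{gather*}
Consequently,
\begin{equation}\label{eq:gain}
\mathcal G=\int_{\mathsf N}\Big(z-k-\frac{\tilde y^2}{2q}\Big)|dz|-\int_{\mathsf E}\frac{\tilde x^2}{2p}\,|dz| .
\end{equation}

Let $\bar x$ and $\bar y$ be the maxima of $\tilde x$ and $\tilde y$ on the polygon. Because the polygon contains the corner, $z$ ranges over $[\bar x+\bar y-\ell,\bar x+\bar y]$ for some $\ell>0$. Fix a level $z$ in this range that contains no vertex, and traverse the level line with $x$ increasing. The line enters the polygon through $\mathsf E$ edges and leaves through $\mathsf N$ edges. Denote the successive crossings by $e_1,n_1,\dots,e_j,n_j$.

For $i<j$, pair $n_i$ with $e_{i+1}$. Since $z\le\tilde x(e_{i+1})+\tilde y(n_i)$, this pair contributes to \eqref{eq:gain} at most
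\[
\Big\{\tilde x(e_{i+1})-\frac{\tilde x(e_{i+1})^2}{2p}\Big\}+\Big\{\tilde y(n_i)-\frac{\tilde y(n_i)^2}{2q}\Big\}-k\le\frac{p+q}2-k<0 .
\]
The two remaining crossings satisfy $\tilde x(e_1)\ge z-\bar y$ and $\tilde y(n_j)\ge z-\bar x$. Substituting $z=\bar x+\bar y-r$ and using Lemma~\ref{lem:kappa}, we obtain
\begin{align*}
\mathcal G&\le\int_0^\ell\Big\{\bar x+\bar y-r-k-\frac{(\bar x-r)_+^2}{2p}-\frac{(\bar y-r)_+^2}{2q}\Big\}dr\\
&=\ell\{F_p(\ell,\bar x)+F_q(\ell,\bar y)-\ell/2-\kappa\}\le0 .
\end{align*}

\emph{Step 3: open walks.} With $w:=x+y$, each of the three steps satisfies $w\,dy\le|w|\,dw+3|w|\,du$. Thus, along any walk,
\begin{equation}\label{eq:crude}
\int x\,dy\le3\int|x+y|\,du+\tfrac12\big[w|w|-y^2\big]_{\rm start}^{\rm end}.
\end{equation}
Choose $M$ such that $3|x+y|\le c$ outside $[-M+1,M-1]^2$ for all $(p,q)$ in the compact set. If the walk has no vertex in $[-M,M]^2$, then \eqref{eq:crude} suffices. Otherwise, apply \eqref{eq:crude} before the first such vertex and after the last. Close the middle part by a walk of Euclidean length $O(M)$ and apply Step~2. The added walk and the two cut points contribute a constant depending only on the compact set.
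\end{proof}

The next lemma shows that $\kappa$ cannot be decreased.

\begin{lemma}\label{lem:ext}
For $p,q,h>0$ and either choice of sign, there are Lipschitz functions $x,y$ with a common period $\ell$ such that $\av x=\av y=0$, $x'\ge-1$, $y'\ge-1$, and
\[
\av{x^2}\le2p^2\partial_1\kappa(p,q),\qquad\av{y^2}\le2q^2\partial_2\kappa(p,q),\qquad\pm\av{xy'}\ge2\kappa(p,q)-h .
\]
They depend measurably on $(p,q)$. For fixed $h$, they and their derivatives are bounded uniformly over compact sets of $(p,q)$.
\end{lemma}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:ext}]
Take the maximizer $(\ell,\bar x,\bar y)$ in Lemma~\ref{lem:kappa}. On $[0,\ell)$ set $x_0(r):=(\bar x-r)_+-p$ and $y_0(r):=q-(\bar y-\ell+r)_+$, and extend periodically. Both have mean zero by \eqref{eq:foc1}, and $x_0(r)+r$ and $y_0(r)+r$ are nondecreasing. Since $\kappa$ is differentiable, the envelope theorem gives $\partial_1\kappa=\av{x_0^2}/(2p^2)$ and $\partial_2\kappa=\av{y_0^2}/(2q^2)$. By Lemma~\ref{lem:kappa} and Euler's identity,
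\[
\bar x+\bar y-p-q-\ell/2=\kappa+\frac{\av{x_0^2}}{2p}+\frac{\av{y_0^2}}{2q}=2\kappa .
\]
For $r,v\ge0$ we have $x_0(r+v)\ge\bar x-p-r-v$. Also, $dy_0+dr$ is a positive measure of mass $\ell$ on $[0,\ell)$, and $\int_{[0,\ell)}r\,dy_0=\ell(q-\bar y)$. Therefore
\[
\int_{[0,\ell)}x_0(r+v)\,dy_0(r)=\int_{[0,\ell)}x_0(r+v)\{dy_0(r)+dr\}\ge\ell(2\kappa-v).
\]
For the plus sign, let $x(r)$ and $y(r)$ be the averages of $x_0(r+v)$ and $y_0(r-v)$ over $v\in[0,h/2]$. Averaging does not increase second moments. For the minus sign, apply this construction to $(q,p)$ and exchange the two functions.
\end{proof}

\section{Properties and construction of admissible laws}

Let $\xi:=\bar S/S$, $\eta:=\bar G/G$, $\nu:=\sigma_T^2+\sigma_C^2$ and $\Gamma(u,v):=\Cov\{S_c(u),G_c(v)\mid X\}$. Then $|\Gamma(u,v)|\le\sigma_T(u)\sigma_C(v)$, $\nu\le1/2$ and $\nu(0)=0$. Both $\bar S$ and $\bar G$ are at least $R(t)\ge e^{-2Lt}$. By (A2),
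\begin{equation}\label{eq:joint}
P_c(T>u,C>v\mid X)=\bar S(u)\bar G(v)+\Gamma(u,v),\qquad \xi(u)\eta(u)=1-\Gamma(u,u)/R(u).
\end{equation}
The observed subdistributions give
\begin{equation}\label{eq:sub}
E[S_c(u)\,G_c(du)\mid X]=S(u)\,G(du),\qquad E[G_c(u-)\,S_c(du)\mid X]=G(u)\,S(du).
\end{equation}
Define the signed measure $H(du):=E[\{S_c(u)-\bar S(u)\}G_c(du)\mid X]$. The first identity in \eqref{eq:sub} reads $\bar S\,d\bar G+H(du)=-\{\bar S\bar G+\Gamma(u,u)\}\mu\,du$. Since $G\,d\eta=d\bar G+\bar G\mu\,du$, it follows that
\begin{equation}\label{eq:H}
G\bar S\,d\eta=-H(du)-\Gamma(u,u)\,\mu\,du .
\end{equation}

\begin{lemma}\label{lem:local}
Let $0\le u\le v\le t$, $d:=P(u<Y\le v,\Delta=1\mid X)$ and $\sigma:=\sigma_T(u)+\sigma_T(v)$. Then:
\begin{enumerate}
\item[(a)] $\displaystyle\frac{R(v)}{R(v)+d}\,\bar S(u)-\frac{\sigma\,\sigma_C(v)}{R(t)}\le\bar S(v)\le\Big\{1-\frac d{R(u)}\Big\}\bar S(u)+\frac{\sigma\,\sigma_C(u)}{R(t)}$;
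\item[(b)] $\bar S(u)-\bar S(v)\lesssim v-u+\sigma_T(u)+\sigma_T(v)$, and likewise for $\bar G$ and $\sigma_C$;
\item[(c)] $|\xi(v)-\xi(u)|+|\eta(v)-\eta(u)|\lesssim\{(v-u)\int_u^v\nu\}^{1/2}+\nu(u)+\nu(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:local}]
We have $P_c(T>u,C>v\mid X)\le R(v)+d$ and $P_c(T>v,C>u\mid X)\le R(u)-d$. Write the right sides as multiples of $R(v)$ and $R(u)$, and apply \eqref{eq:joint} to both sides. Dividing by $\bar G(v)$ and $\bar G(u)$, respectively, gives (a). Part (b) follows from \eqref{eq:joint} and $P_c(u<T\le v,C>v\mid X)\le R(u)-R(v)$, and from the same inequality with $T$ and $C$ exchanged.

Both coefficients of $\bar S(u)$ in (a) equal $S(v)/S(u)+O((v-u)^2)$. Hence $|\xi(v)-\xi(u)|\lesssim(v-u)^2+\nu(u)+\nu(v)$. For $h>0$, sum this inequality over the partition of $[u,v]$ by the points $u+(i+\vartheta)h$, $i=0,1,\dots$, and average over $\vartheta\in(0,1)$. This gives
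\[
|\xi(v)-\xi(u)|\lesssim h(v-u)+h^{-1}\int_u^v\nu+\nu(u)+\nu(v).
\]
Taking the infimum over $h$ proves (c) for $\xi$. The second identity in \eqref{eq:joint} transfers it to $\eta$.
\end{proof}

All our lower bounds use the following construction, which reproduces $P$ exactly.

\begin{lemma}\label{lem:build}
Let $(X,U)$ have any law with the given marginal for $X$ and with $0<\pi_c<1$. Let $V$ and $Z$ be functions of $(u,X,U)$ that are uniformly Lipschitz in $u$, vanish at $u=0$, and have mean zero given $X$. Suppose that, for some $\gamma\le1/6$,
\[
|V|\le\gamma,\qquad|Z|\le\gamma,\qquad V'\le(1-3\gamma)\lambda,\qquad Z'\le(1-3\gamma)\mu .
\]
Let $\bar S$ and $\bar G$ be the survival functions with hazards
\[
\bar\lambda:=\lambda+\frac{E[V'Z\mid X]}{1+E[VZ\mid X]},\qquad\bar\mu:=\mu+\frac{E[VZ'\mid X]}{1+E[VZ\mid X]}.
\]
Then $\bar\lambda/\lambda$ and $\bar\mu/\mu$ lie in $[1/2,3/2]$, and there is a law satisfying (A1)--(A3) that induces $P$ and has $S_c=\bar S(1+V)$ and $G_c=\bar G(1+Z)$.
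\end{lemma}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:build}]
Since $V'\le\lambda$ has conditional mean zero, $E[|V'|\mid X]\le2\lambda$. Thus $|\bar\lambda/\lambda-1|\le2\gamma/(1-\gamma^2)\le1/2$, and $(1+V)\bar\lambda\ge(1-3\gamma)\lambda\ge V'$. So $S_c$ is positive and nonincreasing, and the same holds for $G_c$. Given $(W,U)$, draw the four potential times independently of one another and of $A$, with these survival functions. Then (A1)--(A3) hold. Given $X$, the probability of being at risk is $\bar S\bar G(1+E[VZ\mid X])$, and the event subdensity is
\[
E[-S_c'G_c\mid X]=\bar S\bar G\{\bar\lambda(1+E[VZ\mid X])-E[V'Z\mid X]\}.
\]
Their ratio is $\lambda$. In the same way, the cause-specific censoring hazard is $\mu$.
\end{proof}

To confound treatment, we use a binary $U_A$ with $P_c(U_A=A\mid X)=(1+\iota)/2$, where $\iota\in[0,1)$. By Bayes' rule, $\alpha_c-\alpha_P$ equals $\alpha_P-\sgn\alpha_P$ multiplied by $-2\iota/(1+\iota)$ if $U_A=A$, and by $2\iota/(1-\iota)$ otherwise. Since $E|\alpha_P|=2$,
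\[
E(\alpha_c-\alpha_P)^2=4\iota^2(\tau_P-3)/(1-\iota^2).
\]
We choose $\iota$ so that this equals $\tau_Ps_A/(1-s_A)$, that is, $s_{c,A}=s_A$. As $\tau_P\ge4$, we have $\iota\le\sqrt{s_A}$. The variable $J:=(\alpha_c-\alpha_P)/\|\alpha_c-\alpha_P\|_2$ then satisfies $E[J\mid X]=0$ and $|J|\le L/(1-\sqrt{s_A})$. We set $J:=0$ if $s_A=0$.

\section{Proof of Theorems}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:order}]
\emph{Outer bound.} The first term in \eqref{eq:decomp} is $O(\sqrt{s_Ts_A})$ by \eqref{eq:cs}. For the second, suppose that $s_T\le s_C$. By \eqref{eq:joint} and \eqref{eq:H},
\[
E|\bar S(t)-S(t)|\lesssim\sqrt{s_Ts_C}+E\int_{(0,t]}|S_c-\bar S|\,|dG_c| .
\]
Split $[0,t]$ into $m:=\lceil s_C^{-1/2}\rceil$ equal blocks, and each block into $k:=\lceil(s_C/s_T)^{1/3}\rceil$ equal parts. By Lemma~\ref{lem:local}(b), the increment of $G_c$ over a block has $L^2$ norm $O(m^{-1}+\sqrt{s_C})=O(m^{-1})$. On a part $[u,v]$, monotonicity gives
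\[
\sup_{[u,v]}|S_c-\bar S|\le|S_c(u)-\bar S(u)|+|S_c(v)-\bar S(v)|+\bar S(u)-\bar S(v).
\]
Apply Lemma~\ref{lem:local}(b) again, and bound each maximum over the $k+1$ endpoints in a block by the root of the sum of squares. The supremum of $|S_c-\bar S|$ over a closed block then has $L^2$ norm $O((mk)^{-1}+\sqrt{ks_T})=O(s_T^{1/3}s_C^{1/6})$. The Cauchy--Schwarz inequality on each block now gives the required bound.

If $s_C<s_T$, the second identity in \eqref{eq:sub} gives, in place of \eqref{eq:H},
\[
S(u)\bar G(u-)\,d\xi=-E[\{G_c(u-)-\bar G(u-)\}S_c(du)\mid X]-\Gamma(u,u)\lambda\,du ,
\]
and the same argument applies with $T$ and $C$ exchanged.

\emph{Inner bound.} It suffices to attain each term of $\rho$ separately. We use Lemma~\ref{lem:build} with $\gamma=1/6$, a parameter $\zeta\in[-1,1]$, and a small constant $c_0=c_0(L,t)$. The resulting laws have $\bar S(1-\bar S)\gtrsim u$ and $\bar G(1-\bar G)\gtrsim u$.

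For the first term, take $U=U_A$, $V=\zeta c_0\sqrt{s_T}\,uJ$ and $Z=0$. This law is admissible for small $c_0$, and $\bar S=S$. By \eqref{eq:decomp},
\[
\theta_c-\theta_P=\zeta c_0t\sqrt{s_T}\,\|\alpha_c-\alpha_P\|_2\,E[S(t)J^2].
\]
As $\zeta$ varies, this covers a symmetric interval with radius of order $\sqrt{s_Ts_A}$.

For the second term, suppose that $s_T\le s_C$. Put $\vartheta:=(s_T/s_C)^{1/3}$ and $\ell:=c_0\sqrt{s_C}$. Let $x$ be the $1$-periodic function equal to $\{\min(r,\vartheta-r)\}_+-\vartheta^2/4$ on $[0,1]$. Let $y$ be the mean-zero primitive of $4x/\vartheta^2$. Then
\[
|x|,|y|,|x'|\le1,\quad y'\ge-1,\quad\av x=\av{xy}=0,\quad\av{x^2}=\frac{\vartheta^3}{12}-\frac{\vartheta^4}{16},\quad\av{xy'}=\frac{4\av{x^2}}{\vartheta^2}\asymp\vartheta .
\]
Take $U$ uniform on $(0,1)$ and independent of $X$, and set
\[
V:=-\zeta\,\sgn(\alpha_P)\frac{\ell u}{4Lt}\,x(u/\ell+U),\qquad Z:=-\frac{\ell u}{4Lt}\,y(u/\ell+U).
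\]
For small $c_0$ we have $V',Z'\le1/(2L)$, so Lemma~\ref{lem:build} applies. Moreover, $\sigma_T^2(u)\lesssim c_0^2s_Tu^2$ and $\sigma_C^2(u)\lesssim c_0^2s_Cu^2$, so the law is admissible. Here $E[VZ\mid X]=0$ and
\[
\bar\lambda-\lambda=-\zeta\,\sgn(\alpha_P)\,\ell\,\{u/(4Lt)\}^2\av{xy'} .
\]
Thus $\theta_c-\theta_P$ is continuous in $\zeta$, has the sign of $\zeta$, and has magnitude of order $\ell\vartheta\asymp s_T^{1/3}s_C^{1/6}$ at $\zeta=\pm1$. If $s_C<s_T$, exchange $s_T$ with $s_C$ and $V$ with $Z$, and note that $E[VZ'\mid X]=-E[V'Z\mid X]$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
In this proof, $b$, $B_A$ and $B_C$ are evaluated at $(r_T,r_C,s_A)$, so that the claimed half-width is $\eps(B_A+B_C)$. At a time $t_j>0$, let $(p_j,q_j)$ be a minimizer in \eqref{eq:b}. With $\omega,f,g$ evaluated at $t_j$, put $\tilde p_j:=p_j\omega g/f$ and $\tilde q_j:=q_j\omega f/g$. As $X$ varies, these stay in a compact subset of $(0,\infty)$. By homogeneity,
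\begin{equation}\label{eq:hom}
\omega fg\,\kappa(\tilde p_j,\tilde q_j)=\omega^2\kappa(p_jg^2,q_jf^2).
\end{equation}
The first-order conditions in \eqref{eq:b} and Euler's identity give
\begin{equation}\label{eq:foc2}
\begin{gathered}
E[2f^2\tilde p_j^2\,\partial_1\kappa(\tilde p_j,\tilde q_j)]=r_T\psi_T(t_j),\qquad E[2g^2\tilde q_j^2\,\partial_2\kappa(\tilde p_j,\tilde q_j)]=r_C\psi_C(t_j),\\
E[2\omega fg\,\kappa(\tilde p_j,\tilde q_j)]=b(t_j).
\end{gathered}
\end{equation}

\emph{Outer bound, step 1: expansion in areas.} Fix $m$, and let $h:=t/m$, $t_j:=jh$ and $I_j:=(t_{j-1},t_j]$. We let $\eps\to0$ first and then $m\to\infty$. All estimates are uniform over admissible laws. Define
\[
\Sigma_j:=\int_{I_j}\nu,\qquad\Sigma:=\sum_j\Sigma_j,\qquad\Sigma_+:=\Sigma+\sum_j\nu(t_j).
\]
Then $E\Sigma_j\lesssim h\eps^2$, $E\Sigma\lesssim\eps^2$ and $E\Sigma_+\lesssim m\eps^2$. Lemma~\ref{lem:local}(c) gives $E|\bar S(u)-S(u)|\lesssim\eps$, and hence
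\begin{equation}\label{eq:budget}
E\sigma_T^2(u)\le\eps^2r_T\psi_T(u)+O(\eps^3).
\end{equation}
The same holds for $C$. By \eqref{eq:cs}, the first term in \eqref{eq:decomp} is at most $\eps B_A+o(\eps)$ in absolute value.

Let $D_T:=S-S_c$ and $D_C:=G-G_c$. Their conditional means are $\bar D_T=S(1-\xi)$ and $\bar D_C=G(1-\eta)$. By Lemma~\ref{lem:local}(c),
\begin{equation}\label{eq:e}
e(u):=E[D_T(u)^2+D_C(u)^2\mid X]\lesssim\nu(u)+\Sigma .
\end{equation}
The identity $E[S_cG_c\mid X]=SG$ gives $G\bar D_T+S\bar D_C=E[D_TD_C\mid X]$, so $\xi-1=1-\eta+O(e)$. By \eqref{eq:sub}, the measure $N(du):=E[D_T(u)D_C(du)\mid X]$ satisfies
\[
N(du)=\bar D_T\,dG+S\,d\bar D_C=-R\,d\eta-E[D_TD_C\mid X]\,\mu\,du .
\]
Integration by parts gives
\[
\int_{I_j}R\,d\eta=R(t_j)\{\eta(t_j)-\eta(t_{j-1})\}-\int_{I_j}\{\eta-\eta(t_{j-1})\}\,dR .
\]
Divide by $R(t_j)$, sum over $j$, and use Lemma~\ref{lem:local}(c) and \eqref{eq:e}. We obtain
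\begin{equation}\label{eq:expand}
\xi(t)-1=\sum_j\frac{N(I_j)}{R(t_j)}+O(h\Sigma^{1/2}+\Sigma_+).
\end{equation}

\emph{Outer bound, step 2: the area inequality.} Choose a constant $\beta=1+O(h)$ such that $f\le\beta f(t_j)$ and $g\le\beta g(t_j)$ on each $I_j$. Since $S_c$ and $G_c$ are nonincreasing, Lemma~\ref{lem:area} applies on $[t_{j-1},t_j]$ to
\[
x:=\frac{D_T-\bar D_T(t_j)}{\beta f(t_j)},\qquad y:=\frac{D_C-\bar D_C(t_j)}{\beta g(t_j)},
\]
with parameters $(\tilde p_j,\tilde q_j)$. Centering $D_T$ changes $N(I_j)$ by $\bar D_T(t_j)\{\bar D_C(t_j)-\bar D_C(t_{j-1})\}=O(\Sigma_+)$. Multiply by $\beta^2\omega fg$, take expectations given $X$, and use \eqref{eq:hom} and \eqref{eq:e}. For a constant $K_m$ not depending on $\eps$,
\begin{equation}\label{eq:cell}
\omega(t_j)|N(I_j)|\le\frac{Q_{T,j}}{2\eps p_j}+\frac{Q_{C,j}}{2\eps q_j}+\beta^2\eps h\,\omega^2\kappa(p_jg^2,q_jf^2)+K_m(\eps^2+\Sigma_+).
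\end{equation}
Here $Q_{T,j}:=\int_{I_j}[\sigma_T^2(u)+\{\bar D_T(u)-\bar D_T(t_j)\}^2]\,du$, and $Q_{C,j}$ is analogous.

\emph{Outer bound, step 3: averaging over $X$.} By Lemma~\ref{lem:local}(c),
\begin{equation}\label{eq:osc}
\int_{I_j}\{\bar D_T(u)-\bar D_T(t_j)\}^2du\lesssim h^2\Sigma_j+h^3\Sigma+\Sigma_+\sup_u\nu(u).
\end{equation}
To bound $\sup\nu$, let $D$ be $D_T$ or $D_C$. Then $D(0)=0$ and $D(u)+Lu$ is nondecreasing. If $D(u)=-z<0$, then $|D|\ge z/2$ on the preceding interval of length $z/(2L)$. If $D(u)=z>0$, then $D\ge z/2$ on the following interval of that length, or up to time $t$. Hence $\sup D^2\lesssim D(t)^2+(\int_0^tD^2)^{2/3}$. Jensen's inequality and \eqref{eq:e} give $\sup\nu\le\sup e\lesssim\Sigma_++\Sigma_+^{2/3}$.

On the event $\mathcal A:=\{\Sigma_+\le\eps\}$ we therefore have $\sup\nu\lesssim\eps^{2/3}$. Also $\psi_T(u)\le e^{Lh}\psi_T(t_j)$ on $I_j$, and $\psi_T(t_j)\gtrsim h$. From \eqref{eq:budget} and \eqref{eq:osc},
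\[
E[I(\mathcal A)Q_{T,j}]\le\{1+O(h)\}\,h\,\eps^2r_T\psi_T(t_j)+o(\eps^2),
\]
and similarly for $C$. Off $\mathcal A$, Lemma~\ref{lem:local}(c) gives $|\xi(t)-1|\lesssim\Sigma_+^{1/2}\le\eps^{-1/2}\Sigma_+$, which has expectation $o(\eps)$. Combining these bounds with \eqref{eq:expand} and \eqref{eq:cell},
\[
\big|E[\alpha_P\{\bar S(t)-S(t)\}]\big|\le\eps\Big[\{1+O(h)\}\sum_jh\,b(t_j)+O(h)\Big]+o(\eps).
\]
The bracket tends to $B_C$ as $m\to\infty$. This proves the outer bound.

\emph{Inner bound.} Fix a small $h>0$. Partition $[h,t-h]$ into $m$ equal intervals $I_j$ with right endpoints $t_j$. Choose Lipschitz functions $0\le\chi_j\le1$ supported in $I_j$ with $\int\chi_j^2\ge(1-h)|I_j|$, and let $\chi_0(u):=(u-t+h)_+/h$. Let $(x_j,y_j)$, with period $\ell_j$, be given by Lemma~\ref{lem:ext} for $(\tilde p_j,\tilde q_j,h)$ and the sign of $\alpha_P$. Let $U=(U_A,U_0)$, where $U_0$ is uniform on $(0,1)$ and independent of $(X,U_A)$. For $\zeta\in[0,1]$, set
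\begin{align*}
V&:=\zeta\eps(1-h)\Big\{\chi_0\frac{\sqrt{r_T\psi_T}}{S}\,J-\lambda\sum_{j=1}^m\chi_j\,x_j(u/\eps+\ell_jU_0)\Big\},\\
Z&:=-\eps(1-h)\,\mu\sum_{j=1}^m\chi_j\,y_j(u/\eps+\ell_jU_0).
\end{align*}
In what follows, terms $O(\eps)$ and $O(\eps^2)$ may depend on $h$ and $m$. We have $V,Z=O(\eps)$, $V'\le(1-h)\lambda+O(\eps)$ and $Z'\le(1-h)\mu+O(\eps)$. So Lemma~\ref{lem:build} applies for small $\eps$. It gives $\bar S=S+O(\eps)$, $\bar G=G+O(\eps)$ and
\begin{equation}\label{eq:shift}
\bar\lambda-\lambda=-\zeta\eps(1-h)^2\lambda\mu\sum_j\chi_j^2\av{x_jy_j'}+O(\eps^2).
\end{equation}

We check admissibility. For $u\le h$, both conditional variances vanish. For $u\in I_j$, Lemma~\ref{lem:ext} and \eqref{eq:foc2} give
\[
E\sigma_T^2(u)\le\eps^2(1-h)^2\{1+O(m^{-1})+O(\eps)\}\,r_T\psi_T(t_j),
\]
and similarly for $C$. For $u\ge t-h$, we have $\sigma_C(u)=0$ and $E\sigma_T^2(u)\le\eps^2(1-h)^2\{1+O(\eps)\}r_T\psi_T(u)$. The functions $\psi_T$ and $\psi_C$ are continuous and positive on $[h,t]$. Hence the law is admissible for all $\zeta$ if $m$ is large and then $\eps$ is small.

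At $\zeta=0$ we have $\theta_c=\theta_P$. At $\zeta=1$, the first term in \eqref{eq:decomp} is $\eps(1-h)B_A+O(\eps^2)$. Since $|\alpha_P|S(t)\lambda\mu=\omega fg$, equations \eqref{eq:shift} and \eqref{eq:foc2} and Lemma~\ref{lem:ext} show that the second term is at least
\[
\eps\Big[(1-h)^3\{1-O(m^{-1})\}\sum_j|I_j|\,b(t_j)-O(h)\Big]-O(\eps^2).
\]
The bracket is arbitrarily close to $B_C$ if $h$ is small and $m$ is large. By continuity in $\zeta$, every intermediate value of $\theta_c$ is attained. Replacing $J$ by $-J$ and reversing the sign in Lemma~\ref{lem:ext} gives the values below $\theta_P$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:max}]
\emph{Outer bound.} The first term in \eqref{eq:decomp} is $O(s)$. For the second, we argue conditionally on $X$. In the definition of $s^*_{c,T}$, take $h$ to be an indicator of $X$ times a member of a countable dense family of functions of $T$. This shows that, for almost every $X$, $\Var\{E[h(T)\mid U]\}\le s\Var\{h(T)\}$ for all bounded $h$. The same holds for $C$. By (A2), for bounded complex $h_1,h_2$,
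\begin{equation}\label{eq:mix}
|\Cov\{h_1(T),h_2(C)\}|\le s\,\|h_1(T)\|_2\,\|h_2(C)\|_2 .
\end{equation}
Also $\nu\le s/2$, so Lemma~\ref{lem:local}(c) gives $\bar S=S+O(\sqrt s)$ and $\bar G=G+O(\sqrt s)$.

Let $P^\otimes$ be the product of the laws of $T$ and $C$. For an interval $I\subseteq(0,t]$, \eqref{eq:mix} gives
\[
\bar G(t)P_c(T\in I)-sP_c(T\in I)^{1/2}\le P_c(T\in I,C>t)\le L|I| .
\]
Thus $P_c(T\in I)\lesssim|I|+s^2$. Partition $(0,t]$ into intervals of length at most $r$, and let $I^+$ be the $r$-neighborhood of $I$ in $(0,t]$. If all but one of the intervals have length $r$, the sets $I^+$ have bounded overlap. Apply \eqref{eq:mix} to the indicators of $T\in I^+$ and $C\in I$, and sum by the Cauchy--Schwarz inequality. Under both $P_c$ and $P^\otimes$, this yields
\begin{equation}\label{eq:diag}
\Pr(|T-C|\le r,\ T\le t,\ C\le t)\lesssim r+s .
\end{equation}

For any interval $I\subseteq(0,t]$, we have $-H(I)=(P_c-P^\otimes)(T>C,\,C\in I)$. The part of this event on which $T$ lies to the right of $I$ is a product set and contributes $O(s)$. On the part where $T\in I$, we use the Fourier series of a square wave. For $|r|\le t$,
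\[
I(r>0)=\frac12+\sum_{k\text{ odd},\,|k|\le k_*}\frac{e^{i\pi kr/(2t)}}{i\pi k}+O\Big(\min\Big\{1,\frac1{k_*|r|}\Big\}\Big).
\]
Take $r=T-C$ and $k_*:=\lceil s^{-1}\log(1/s)\rceil$. Each term of the series is a function of $T$ times a function of $C$, so \eqref{eq:mix} applies. By \eqref{eq:diag}, the remainder contributes $O(s+k_*^{-1}\log k_*)=O(s)$. Therefore
\[
|H(I)|\le\pi^{-1}s\log k_*\,\{P_c(T\in I)P_c(C\in I)\}^{1/2}+O(s).
\]

Partition $(0,t]$ into $m$ equal intervals $I_j=(t_{j-1},t_j]$. The weight $1/(G\bar S)$ is positive and nondecreasing. Integrating over its superlevel sets, which are intervals, gives
\[
\Big|\int_{I_j}\frac{H(du)}{G\bar S}\Big|\le\frac{\sup_{I\subseteq I_j}|H(I)|}{G(t_j)\bar S(t_j)} .
\]
By \eqref{eq:H} and \eqref{eq:joint}, uniformly in $X$ and in the law, as $s\to0$,
\[
\frac{|\xi(t)-1|}{s\log(1/s)}\le\frac1\pi\sum_j\frac{(\int_{I_j}f\int_{I_j}g)^{1/2}}{R(t_j)}+o(1).
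\]
Multiply by $|\alpha_P|S(t)$, take expectations, and let $m\to\infty$.

\emph{Inner bound.} Fix a small $d>0$; constants may now depend on $d$. Let $U$ consist of independent random signs $U_k,U_k'$ for $s^{-d}\le k\le s^{d-1}$, independent of $X$. Define real functions $\Xi_1,\Xi_2$ by
\[
\Xi(u)=\Xi_2(u)+i\,\Xi_1(u):=\sqrt{2/t}\sum_k\frac t{2\pi k}(U_k+iU_k')e^{2\pi iku/t}.
\]
Then $E|\Xi|^2=O(1)$ and
\[
E[\Xi_1'\Xi_2]=-E[\Xi_1\Xi_2']=\sum_k\frac1{\pi k}=\frac{1-2d}\pi\log(1/s)+O(1).
\]
Let $\mathcal E:=\{\sup_u|\Xi'(u)|\le s^{-1/2+d/4}\}$. Since $|\Xi''|\lesssim s^{-2}$, Hoeffding's inequality on a grid of $O(s^{-2})$ points shows that $\Pr(\mathcal E^c)$ vanishes faster than any power of $s$. On $\mathcal E$ we also have $|\Xi|\le t\,s^{-1/2+d/4}$, because $\int_0^t\Xi=0$.

Let $0\le\chi\le1$ be Lipschitz, vanish at $0$ and $t$, and equal one on $[d,t-d]$. For $\zeta\in[-1,1]$, set
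\[
V:=-\zeta\,\sgn(\alpha_P)(1-d)\sqrt s\,\chi\lambda f^{-1/2}\,\Xi_1I(\mathcal E),\qquad Z:=(1-d)\sqrt s\,\chi\mu g^{-1/2}\,\Xi_2I(\mathcal E).
\]
These have conditional mean zero, because $\mathcal E$ is invariant under $U\mapsto-U$. They and their derivatives are $O(s^{d/4})$, so Lemma~\ref{lem:build} applies for small $s$. It gives $\bar\mu-\mu=O(s\log(1/s))$ and
\[
\bar\lambda-\lambda=-\zeta\,\sgn(\alpha_P)(1-d)^2(1-2d)\,\chi^2\frac{\sqrt{fg}}{\pi R}\,s\log(1/s)+O(s).
\]
At $\zeta=\pm1$, the ratio $(\theta_c-\theta_P)/\{s\log(1/s)\}$ therefore has a limit as $s\to0$, and this limit tends to $\pm B^*$ as $d\to0$. Intermediate values are attained by continuity in $\zeta$.

It remains to verify the restrictions. Clearly $s_{c,A}=0$. Write $\bar SV=(1-d)\sqrt s\,\phi\,\Xi_1I(\mathcal E)$, and let $\bar f:=\bar\lambda\bar S$ be the density of $T$ given $X$. Then $\phi^2\le\{1+o(1)\}\bar f$ and $(\phi')^2\lesssim\bar f$. Suppose that $E[h(T,X)\mid X]=0$. Since $V(t)=0$, we have $E[h(T,X)\mid X,U]=-\int_0^th\,(\bar SV)'\,du$. Bounding $I(\mathcal E)$ by one and using Bessel's inequality in $L^2[0,t]$, the conditional $L^2$ norm of this variable is at most
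\[
(1-d)\sqrt s\,\Big\{\|h\phi\|+\frac{t\,s^{d}}{2\pi}\|h\phi'\|\Big\}\le\sqrt s\,\Big(\int_0^th^2\bar f\Big)^{1/2}
\]
for small $s$. Thus $s^*_{c,T}\le s$. The same argument gives $s^*_{c,C}\le s$.
\end{proof}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:ci}]
By homogeneity, $B_n/B$ does not depend on $\eps$, so take $\eps=1$ for the first claim. Fix $h>0$. For $u\ge h$, the true and estimated minimizers in \eqref{eq:b} lie in a common deterministic compact set. On this set, the terms of the objective are bounded and Lipschitz in $(p,q)$ and in the values of the nuisance functions. By (B3), the law of large numbers and bounded convergence, the estimate $b_n$ satisfies $\int_h^t|b_n-b|\to0$ in probability. Both integrands are bounded on $(0,h)$, and the estimate of $B_A$ is consistent. Hence $B_n/B\to1$.

For the second claim, pass to a subsequence along which $n^{1/2}B\to z<\infty$. By Theorem~\ref{thm:main}, $n^{1/2}(\Theta-\theta_P)$ converges to $[-z,z]$ in Hausdorff distance. By (B2), the coverage of $\theta_P+n^{-1/2}v$ converges, uniformly for bounded $v$, to $\Pr\{|N(v/\varsigma,1)|\le\mathrm{cv}_\alpha(z/\varsigma)\}$. This is decreasing in $|v|$ and equals $1-\alpha$ at $|v|=z$.
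\end{proof}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:finite}]
Iterate Lemma~\ref{lem:local}(a) along the grid. The coefficients lie in $[0,1]$ and $\nu(0)=0$, so the Cauchy--Schwarz inequality gives $S^--\Omega\le\bar S(t)\le S^++\Omega$, where
\[
\Omega:=\frac2{R(t)}\Big\{\sum_{j=1}^m\sigma_T^2(t_j)\Big\}^{1/2}\Big\{\sum_{j=1}^m\sigma_C^2(t_j)\Big\}^{1/2}.
\]
Since $E\sigma_T^2\le s_T/4$ and $E\sigma_C^2\le s_C/4$, we have $E[|\alpha_P|\Omega]\le\frac m2\|\alpha_P/R(t)\|_\infty\sqrt{s_Ts_C}$. The result follows from \eqref{eq:decomp} and \eqref{eq:cs}.
\end{proof}

\end{document}
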